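\documentclass{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Noether number for the groups with a cyclic normal subgroup of odd prime index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized Noether numbers are determined for all but finitely many groups having a cyclic normal subgroup of odd prime index. In particular, Pawale's conjecture $\beta(Z_p\rtimes Z_q)=p+q-1$ holds for all sufficiently large $p$, uniformly in the prime $q$.
\end{abstract}

\section{Introduction}

Let $G$ be a finite group and $\F$ a field whose characteristic does not divide $|G|$. The Noether number $\beta(G)$ is the least $d$ such that $\F[V]^G$ is generated in degree at most $d$ for every finite dimensional $G$-module $V$. It is at most $|G|$ by Noether \cite{noether}, Fleischmann \cite{fleischmann} and Fogarty \cite{fogarty}. Cziszter and Domokos \cite{CzD2} computed it, together with the generalized Noether numbers $\beta_k(G)$, for the non-cyclic groups with a cyclic subgroup of index two. The value is $\frac12|G|k+2$ for the dicyclic groups and $\frac12|G|k+1$ for the others. Our main result, Theorem~\ref{thm:main}, treats every other prime index: if $G$ is non-cyclic and has a cyclic normal subgroup of odd prime index $q$, then
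\[\beta_k(G)=\tfrac1q|G|k+q-1\qquad\text{for all }k\ge1,\]
with at most finitely many exceptions altogether. Thus the dicyclic groups have no analogue in odd index.

The basic case is the non-abelian group of order $pq$, for which Pawale \cite{pawale} conjectured that $\beta(Z_p\rtimes Z_q)=p+q-1$ (see also \cite{wehlau}). Cziszter \cite{cziszter} proved this for $q=3$ in characteristic zero. For $q\ge5$ the upper bounds known to us do not reach this value. The results of \cite{CzD1} give $\frac32(p+q(q-2))-2$ when $p>q(q-2)$, and a bound of order $p\sqrt q$ in general (see \cite[Section 2]{HMP}). We obtain the conjecture, in every non-modular characteristic, for all but finitely many pairs $(p,q)$. We do not show that the exceptional set is empty, so the conjecture is not settled in full. The groups with a non-cyclic Sylow $q$-subgroup are covered by known reduction lemmata (compare \cite{HZ}), and the new work concerns the remaining ones.

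Sections~\ref{sec:prel} and \ref{sec:zero} contain a first reduction and the additive number theory that we need. In Section~\ref{sec:live} we rewrite monomials by the transfer map, as in the extension of G\"obel's algorithm in \cite{CzD1}. The new point is that each semi-invariant factor already split off allows us to exclude one more term of the transfer. In Section~\ref{sec:short} this is used to split off many factors of small degree, which suffices for $Z_p\rtimes Z_q$ unless $p=2q+1$. That case is handled in Section~\ref{sec:safe}, and the groups of order $pq$ are completed in Section~\ref{sec:pq}. The non-split extensions are treated in Section~\ref{sec:contraction} by the contraction method of \cite{CzD2}, and the groups of fixed index in Section~\ref{sec:fixed}. The parts are put together in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prel}

We may assume that $\F$ is algebraically closed. For a $G$-module $V$ put $L=\F[V]$ and $R=L^G$, and let $L_+$ and $R_+$ be their parts of positive degree. Then $\beta_k(G)$ is the supremum over $V$ of the top degree of $R_+/R_+^{k+1}$, so $\beta_1(G)=\beta(G)$.

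\begin{lemma}\label{lem:known}
\begin{itemize}
\item[(i)] \cite{CzD1} For $H\le G$ we have $\beta_k(G)\le\beta_{k[G:H]}(H)$.
\item[(ii)] \cite[Section 3]{CzD2} If $G$ has a cyclic normal subgroup of order $n$ and prime index $q$, then $\beta_k(G)\ge kn+q-1$.
\item[(iii)] \cite{HK} We have $\beta_k(Z_q\times Z_q)=kq+q-1$.
\end{itemize}
\end{lemma}

Until the end of Section~\ref{sec:fixed}, $G$ is non-cyclic, $A\triangleleft G$ is cyclic of order $n$ and odd prime index $q$, and the Sylow $q$-subgroups of $G$ are cyclic. Put $K=G/A$. This group centralizes the Sylow $q$-subgroup of $A$, and acts on each other Sylow subgroup either trivially or without non-trivial fixed points. So the character group of $A$, written additively, splits as
\[\hat A=Z_r\oplus Z_c,\]
where $K$ fixes $Z_c$ pointwise and $g-1$ is invertible on $Z_r$ for $1\ne g\in K$. Here $r>1$ since $G$ is not cyclic. The prime divisors of $r$ are congruent to $1$ modulo $2q$, so $r\ge2q+1$.

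As variables of $L$ we take $A$-eigenvectors permuted by $G$ up to scalars. The character of $A$ on a monomial is its \emph{weight}. A \emph{semi-invariant} is a homogeneous $v\in L_+^A$ with $v^g=\chi(g)v$ for all $g\in K$ and some $\chi\in\hat K$. Every homogeneous $u\in L_+^A$ is the sum of the semi-invariants $u_\chi=\frac1q\sum_g\chi(g)^{-1}u^g$. Among any $q$ characters of $K$ some non-empty subfamily has trivial product. Hence $(L_+^A)^q\subseteq R_+L$.

\begin{definition}
We call $G$ \emph{good} if $L_{n+1}\subseteq R_+L_+$ whenever $V$ has no variable of weight zero.
\end{definition}

\begin{proposition}\label{prop:good}
If $G$ is good, then $\beta_k(G)=kn+q-1$ for all $k\ge1$.
\end{proposition}

\begin{proof}
We show by induction on $k$ that, for any $V$, a monomial $m$ of degree $d\ge kn+q-1$ lies in $R_+^kL$. If $m$ has $n+1$ variables of non-zero weight, counted with multiplicity, then $m\in\sum_{i=1}^nR_iL_{d-i}$ since $G$ is good. The same holds if it has $q$ variables of weight zero. For $k\ge2$ one of these cases occurs, and induction applies. For $k=1$ it remains that $m$ has $q-1$ variables of weight zero. The other $n$ or more variables contain a non-constant $A$-invariant monomial, so $m\in(L_+^A)^qL\subseteq R_+L$.

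It follows that $L_d\subseteq R_+^kL_+$ for $d>kn+q-1$. Averaging over $G$ gives $R_d\subseteq R_+^{k+1}$. The lower bound is Lemma~\ref{lem:known}(ii).
\end{proof}

\section{Some results on zero-sum sequences}\label{sec:zero}

We identify an unordered sequence $S$ over an abelian group with its multiplicity function $a\mapsto S(a)$. Thus $S+T$ is concatenation, $U\le S$ means that $U$ is a subsequence, and $\vartheta S$ and $\lfloor\vartheta S\rfloor$ are formed pointwise. We write $|S|$ for the length, and use the Euclidean product $\langle S,T\rangle$ and norm $\|S\|$. The \emph{width} of $S$ is
\[s(S)=|S|^2/\|S\|^2.\]
It is at most the number of distinct terms. A \emph{block} is a non-empty sequence with sum zero. A \emph{pair} consists of two distinct elements. A sequence of length $d$ and maximal multiplicity $h$ contains $\min\{\lfloor d/2\rfloor,d-h\}$ disjoint pairs.

Besides the Cauchy--Davenport theorem we use the following results, where $p$ is a prime.
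\begin{itemize}
\item[(F1)] \cite{DH} The sums of $i$ distinct elements of a $b$-element subset of $\F_p$ take at least $\min\{p,i(b-i)+1\}$ values.
\item[(F2)] A zero-sum free set of $b$ elements has at least $b^2/9$ non-empty subsums \cite{olson}. If $S+T$ is zero-sum free, its number of non-empty subsums is at least that of $S$ plus that of $T$ \cite[Theorem 5.3.1]{GHK}.
\item[(F3)] \cite{CP} If $\nu\mid p-1$ and $(p-1)/\nu>2$, every element of $\F_p$ is a sum of at most $83\sqrt\nu$ $\nu$-th powers.
\item[(F4)] \cite{sarkozy} If $X_1,\dots,X_4\subseteq\F_p$ and $p^{-3}\prod|X_i|$ exceeds a suitable absolute constant, then $x_1+x_2=x_3x_4$ is solvable with $x_i\in X_i$.
\item[(F5)] \cite{SC,yuan} A zero-sum free sequence of length greater than $q/2$ over a multiplicative cyclic group of order $q$ has the form $(\omega^{e_1},\omega^{e_2},\dots)$, where $\omega$ is a generator, $e_i\ge1$ and $\sum e_i<q$.
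\end{itemize}

\begin{lemma}\label{lem:sum}
Let $S$ be a sequence over $\F_p$ of length $d$ and width $s$, where $s\ge8$ and $ds\ge300p$. Then every element of $\F_p$ is the sum of a non-empty proper subsequence $X\le S$ with
\[|X|\le17p/s,\qquad\|X\|^2=O(p/s+p^2/s^3).\]
\end{lemma}

\begin{proof}
Put $H=\lfloor2d/s\rfloor\ge d/s$. As $\|S\|^2=d^2/s$, at least $d/2$ terms have multiplicity at most $H$. Dealing these out cyclically, equal terms consecutively, we find in $S$ a disjoint family of $H$ sets of size $b=\lfloor s/4\rfloor\ge s/8$. Put $i_0=\lfloor b/2\rfloor\ge s/16$ and $l=\lceil16p/s\rceil$. Then $l\le17p/s<d/16\le Hi_0$. So we can write $l=i_1+\dots+i_t$ with $1\le i_j\le i_0$ and $t=\lceil l/i_0\rceil\le H$.

Choose $i_j$ elements from the $j$-th set in all possible ways. By (F1) and Cauchy--Davenport the total sum takes at least $\min\{p,lb/2+1\}=p$ values. Each resulting $X$ has length $l$ and multiplicities at most $t=O(1+p/s^2)$.
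\end{proof}

\begin{lemma}\label{lem:many}
For every positive integer $t$ there is an $\eta>0$ such that, for large $N$, any sequence over $Z_N$ of length $d\ge N/100$ with multiplicities at most $\eta d$ contains at least $td/N$ disjoint blocks.
\end{lemma}

\begin{proof}
Put $b=10(t+100)$ and $\eta=1/b$. Deal the sequence into $\lfloor d/b\rfloor$ sets of size at least $b$. By (F2), any $\lceil9N/b^2\rceil$ of them together contain a block. For large $N$ this gives at least $db/(10N)-1\ge td/N$ blocks.
\end{proof}

Suppose that some objects are sorted into kinds. Give the $i$-th of the $N$ objects of a kind the time $i/N$, and list all objects by time, breaking ties arbitrarily. We call this a \emph{balanced list}. A segment of duration $\vartheta$ contains $\vartheta N+O(1)$ objects of that kind. The use of pairs in the next proof follows an idea of Bovey, Erd\H os and Niven \cite{BEN}.

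\begin{lemma}\label{lem:prop}
For $0<\eta\le0.01$ there is a $\Lambda$ such that the following holds for large $n$. Let $S$ be a sequence over $Z_n$ with $|S|\le n+1$ and $\|S\|\le0.9n$. Let $T$ consist of the terms of multiplicity at least $\eta n$, and suppose that $|T|\ge0.98n$. Then there is a block $U\le T$ such that either
\begin{itemize}
\item[(a)] $|U|\le\Lambda$, or
\item[(b)] $|U(a)-\vartheta T(a)|\le\eta T(a)$ for all $a$, with some $\vartheta\in[0.4,0.96]$.
\end{itemize}
In case (b) we have $\|U-\vartheta S\|\le2\sqrt\eta\,n$.
\end{lemma}

\begin{proof}
The implied constants depend on $\eta$. Split $T$ into packets, at least $0.08n$ of which are pairs, the others being single terms. There are $O(1)$ kinds of packets. Take a balanced list of them and keep those of time at most $0.96$. Consider its initial segments, and also the initial segments extended by one term of the next packet when that packet is a pair. We get at least $0.96\cdot1.06n-O(1)>n$ subsequences, so two of them have the same sum.

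These two cannot be the extensions by the two terms of one pair, so one contains the other. Their difference is a block $U_0$ with $U_0(a)=\vartheta_0T(a)+O(1)$ and $0\le\vartheta_0\le0.96$. Suppose that $|U_0|>\Lambda$, with $\Lambda$ large. Then $\vartheta_0n\ge\Lambda/2$, so the error is at most $\eta^2\vartheta_0n\le\eta\vartheta_0T(a)$ for each term $a$ of $T$. Now $U=lU_0$ satisfies (b), where $l$ is the least integer with $l\vartheta_0\ge0.4$. The last assertion follows from $\|S-T\|^2\le\eta n(n+1)$.
\end{proof}

\section{Live sequences}\label{sec:live}

From now on $V$ has no variable of weight zero. We write $\Phi(m)$ for the sequence of weights of the variables in a monomial $m$, and $S^g$ for the image of a sequence $S$ under $g\in K$. If $u$ is an $A$-invariant monomial, then $u^g$ is a non-zero multiple of a monomial with weight sequence $\Phi(u)^g$.

\begin{definition}
A \emph{reserve} is a product $z=v_1\cdots v_j$ of $j\ge0$ semi-invariants. A non-empty sequence $S$ is \emph{live} for $z$ if $S=\Phi(m)$ for a monomial $m$ with $zm\notin R_+L_+$. It is \emph{minimal} for $z$ if, moreover, no sequence of the same length and smaller norm is live for $z$. When no reserve is mentioned, we mean $z=1$.
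\end{definition}

\begin{lemma}\label{lem:moves}
Let $S$ be live for $z=v_1\cdots v_j$, and let $\chi_i$ be the character of $v_i$.
\begin{itemize}
\item[(i)] The sequence $(\chi_1,\dots,\chi_j)$ is zero-sum free in $\hat K$. In particular $j<q$.
\item[(ii)] If $S=U+W$, where $U$ is a block and $W$ is non-empty, then $W$ is live for $zv$ for some semi-invariant $v$ of degree $|U|$.
\item[(iii)] In the situation of (ii), the sequence $U^g+W$ is live for $z$ for at least $j+2$ elements $g\in K$.
\end{itemize}
In particular, a live sequence does not contain $q+1$ disjoint blocks.
\end{lemma}

\begin{proof}
A subproduct with trivial character is $G$-invariant, which gives (i). Write $m=uw$ with $\Phi(u)=U$. Then (ii) follows from $u=\sum u_\chi$, and the last assertion follows by applying (ii) $q$ times.

For (iii) we use a variant of the Fogarty--Benson identity (see \cite{fogarty} and \cite[Section 1.3]{CzD1}). Suppose that $zu^gw\in R_+L_+$ for all $g$ outside a set $\{1,g_1,\dots,g_j\}$, where $g_i\ne1$. Put $f(g)=\prod_i(\chi_i(g)-\chi_i(g_i))$. Then
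\[\sum_{g\in K}f(g)zu^g=\sum_{g\in K}u^g\prod_{i=1}^j\bigl(v_i^g-\chi_i(g_i)v_i\bigr)\in R_+L,\]
as one sees by expanding the product. Multiplying by $w$ gives $f(1)zuw\in R_+L_+$. But $f(1)\ne0$, because the non-trivial characters of $K$ are injective. This is a contradiction.
\end{proof}

We refer to an application of (ii) as \emph{reserving} the block $U$.

\begin{lemma}\label{lem:minimal}
Let $S=U+W$ be minimal for a reserve with $j$ factors, where $U$ is a block and $W$ is non-empty.
\begin{itemize}
\item[(i)] If $c=1$, then $\langle U,W\rangle\le|U||W|/(j+2)$.
\item[(ii)] For $0<\vartheta<1$, at least $j+2$ elements $g\in K$ satisfy
\[\|S^g-S\|\le\frac{3\|U-\vartheta S\|}{\vartheta(1-\vartheta)}.\]
\end{itemize}
\end{lemma}

\begin{proof}
By minimality, the elements $g$ in Lemma~\ref{lem:moves}(iii) satisfy $\langle U^g,W\rangle\ge\langle U,W\rangle$. If $c=1$, then $K$ acts freely on the non-zero weights, so $\sum_g\langle U^g,W\rangle\le|U||W|$. This proves (i).

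For (ii) put $E=U-\vartheta S$, $D=\|S^g-S\|$ and $\kappa=\vartheta(1-\vartheta)\le1/4$. We have $\langle S^g-S,S\rangle=-D^2/2$ and $\langle E^g-E,S\rangle=\langle E,S^{g^{-1}}-S\rangle$. Therefore
\[0\le\langle\vartheta(S^g-S)+E^g-E,\ (1-\vartheta)S-E\rangle\le-\kappa D^2/2+D\|E\|+2\|E\|^2,\]
which forces $D\le3\|E\|/\kappa$.
\end{proof}

\begin{lemma}\label{lem:start}
If $G$ is not good and $n$ exceeds an absolute constant, then for a suitable $V$ there is a minimal sequence $S$ with $|S|=n+1$ and $\|S\|\le0.9n$.
\end{lemma}

\begin{proof}
Choose a live sequence $S$ of length $n+1$ whose maximal multiplicity $h=S(a_0)$ is least possible, and put $\rho=n+1-h$. It suffices to show that $\rho>n/5$, since then $\|S\|^2\le h(n+1)\le0.81n^2$.

Suppose that $\rho\le n/5$. If $a_0\in Z_c$, then $h>0.8(2q+1)c\ge(q+1)c$ yields $q+1$ disjoint blocks. So $ga_0\ne a_0$ for $g\ne1$. As $q$ is odd, also $ga_0\ne-a_0$. We shall find a decomposition $S=U+W$, with $U$ a block, such that
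\begin{equation}\label{eq:split}
U(ga_0)<U(a_0)\quad\text{and}\quad W(ga_0)<W(a_0)\qquad\text{for all }g\ne1.
\end{equation}
Then for $g\ne1$ the multiplicities of $a_0$ and $ga_0$ in $U^g+W$ are less than $h$, and all others are at most $\rho$. This contradicts Lemma~\ref{lem:moves}(iii).

If $a_0$ does not generate $\hat A$, or if $\rho=0$, let $U$ consist of $\operatorname{ord}(a_0)$ copies of $a_0$. Then $W(a_0)>\rho$, and \eqref{eq:split} holds. Otherwise identify $\hat A$ with $\mathbb Z/n\mathbb Z$ so that $a_0=1$, and represent the other $\rho$ terms by integers in $[2,n-1]$. Among these choose a subsequence $Y$, minimal under inclusion, with integer sum $y\ge2\rho-1$. Either $Y$ is a single term or $y\le4\rho-4$. Let $U$ consist of $Y$ and $n-y$ ones. Then $W(1)=y+1-\rho\ge\rho$, while $W$ has fewer than $\rho$ other terms. If $Y$ is a single term, then $U(1)\ge2$ or $Y=(-1)$. If it is not, then $U(1)\ge n-4\rho+4>\rho$. In each case \eqref{eq:split} holds.
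\end{proof}

\section{Collecting short blocks}\label{sec:short}

In Sections~\ref{sec:short}--\ref{sec:pq} we have $G=Z_p\rtimes Z_q$, where $q$ exceeds a sufficiently large absolute constant. We identify $\hat A$ with $\F_p$. We identify $K$ with a complement of $A$ and, through its action on $\hat A$, with the subgroup of order $q$ in $\F_p^\times$. The integer $\nu=(p-1)/q$ is even. All constants, including those in $O$, $\ll$ and $\gg$, are absolute.

Fix a sufficiently small $\eps_0>0$, and call $S$ \emph{spread} if
\[p/20\le|S|\le p+1\quad\text{and}\quad\|S\|^2\le\eps_0p^2.\]
Then $s(S)\ge1/(400\eps_0)$, so by Lemma~\ref{lem:sum} the sequence $S$ properly contains a block of length at most $17p/s(S)$.

\begin{lemma}\label{lem:width}
There are constants $C_0$ and $j_0$ with the following property. Let $S$ be spread and minimal for a reserve with $j$ factors. Put $s=s(S)$ and $\Delta=C_0(\sqrt{s/p}+1/s)$.
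\begin{itemize}
\item[(i)] For each integer $t\ge1$, at least $\min\{q,t(j+1)+1\}$ elements $g\in K$ satisfy $\|S^g-S\|\le t\Delta\|S\|$.
\item[(ii)] If $j\ge j_0$, then $s\gg\min\{q,j^{2/3}p^{1/3}\}$.
\end{itemize}
\end{lemma}

\begin{proof}
The sequence $\lceil S/2\rceil$ has width at least $s/4$. By Lemma~\ref{lem:sum} it has a proper subsequence $X$ such that $U=\lfloor S/2\rfloor+X$ is a block and
\[\|U-S/2\|\ll\sqrt p+p/s^{3/2}.\]
Since $\|S\|\ge p/(20\sqrt s)$, Lemma~\ref{lem:minimal}(ii) gives (i) for $t=1$, with $C_0$ independent of $\eps_0$. The general case follows from Cauchy--Davenport in $K$, because $\|S^{gg'}-S\|\le\|S^g-S\|+\|S^{g'}-S\|$.

We take $\eps_0$ so small that $C_0/s\le1/2$. If $\Delta>1$, then $s\gg p$. Otherwise apply (i) with $t=\lfloor1/\Delta\rfloor\ge1/(2\Delta)$. The elements obtained satisfy $\langle S^g,S\rangle\ge\|S\|^2/2$, whereas $\sum_{g\in K}\langle S^g,S\rangle\le|S|^2=s\|S\|^2$. Hence $2s\ge\min\{q,j/(2\Delta)\}$. So either $s\ge q/2$ or $j\le4C_0(s^{3/2}p^{-1/2}+1)$. This gives (ii) with $j_0=\lceil8C_0\rceil$.
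\end{proof}

\begin{lemma}\label{lem:reserve}
There are constants $\eps,\delta>0$ with the following property. Suppose that a sequence $S$ with $0.99p\le|S|\le p+1$ and $\|S\|^2\le\eps p^2$ is live for some reserve. Then some spread sequence of length at least $0.98p$ is live for a reserve with at least $\delta q$ factors.
\end{lemma}

\begin{proof}
Take $\eps\le\eps_0$. Repeatedly replace $S$ by a minimal sequence and reserve a block of length at most $17p/s(S)$. The norm never increases. As long as $|S|\ge p/2$, the steps with $j<j_0$ remove at most $68j_0\eps p$ terms in total. By Lemma~\ref{lem:width}(ii), the steps with $j_0\le j<\delta q$ remove
\[\ll\sum_{1\le j<\delta q}\bigl(p/q+p^{2/3}j^{-2/3}\bigr)\ll\delta^{1/3}p\]
terms. For small $\eps$ and $\delta$ the total is at most $p/100$.
\end{proof}

We keep these $\eps$ and $\delta$ from now on. Once the reserve has $\delta q$ factors, much shorter blocks can be found.

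\begin{lemma}\label{lem:sparse}
There is a constant $M\ge2$ such that, if $\nu>M$, every spread sequence $S$ that is minimal for a reserve with at least $\delta q$ factors contains a block of length at most $\nu/3$.
\end{lemma}

\begin{proof}
If $s=s(S)\ge60q$, then $17p/s\le\nu/3$ and we are done. So by Lemma~\ref{lem:width}(ii) we may assume that $q\ll s<60q$. Let $\bar S$ be the average of $S$ over $K$. Lemma~\ref{lem:width}(i) with $t=\lceil1/\delta\rceil$ applies to every $g\in K$, and gives
\[\|S-\bar S\|^2=\xi\|S\|^2\quad\text{with}\quad\xi\ll1/\nu+1/q^2.\]
Put $\lambda=\min\{q,83\sqrt\nu+1\}$. There is a block $Y$ with terms in $K$ and length at most $\lambda$: take $K$ itself, or represent $-1$ by (F3). For large $M$ and $q$ we have $8\xi\lambda<1$ and $\lambda\le\nu/3$.

Now $\|\bar S\|^2=(1-\xi)\|S\|^2\ge\frac34\|S\|^2$ and $\|S\|^2=|S|^2/s\gg\nu|S|$. The $K$-orbits on which $\bar S<2\lambda$ contribute at most $2\lambda|S|\le\frac14\|S\|^2$ to $\|\bar S\|^2$, so the other orbits contribute at least $\frac12\|S\|^2$. Hence there is an orbit $\mathcal O$, on which $\bar S$ has a value $\mu\ge2\lambda$, with
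\[\sum_{a\in\mathcal O}(S(a)-\mu)^2\le2\xi q\mu^2.\]
At most $8\xi q$ elements $a\in\mathcal O$ have $S(a)<\lambda$. Since $8\xi q\lambda<q$, one of the $q$ dilates of $Y$ by elements of $\mathcal O$ avoids all of them. That dilate is a subsequence of $S$.
\end{proof}

\begin{lemma}\label{lem:cubic}
Let $\nu\le M$, and let $S$ be spread and live for a reserve $z$ with at least $\delta q$ factors. Then there are a cubic semi-invariant $v$ and a sequence $S'$, live for $zv$, with $|S'|=|S|-3$ and $\|S'\|^2=O(p)$.
\end{lemma}

\begin{proof}
We may take $S$ minimal. Then $s(S)\gg q\gg p$ by Lemma~\ref{lem:width}(ii). So $\|S\|^2=O(p)$, and $S$ contains four disjoint sets $X_1,\dots,X_4$, each of size $\gg p$. By Lemma~\ref{lem:sum} there is an $X\le X_4$ such that $U=X_1+X$ is a block. Put $W=S-U$.

By Lemma~\ref{lem:moves}(iii), $U^g+W$ is live for $z$ for $\gg p$ values of $g$. By (F4), one of these values satisfies $x_2+x_3=(-g)x_1$ with $x_i\in X_i$. Then $U^g+W$ has norm at most $2\|S\|$ and contains the block $(gx_1,x_2,x_3)$, which we reserve.
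\end{proof}

\section{The case $p=2q+1$}\label{sec:safe}

In this section $\nu=2$. Thus $K$ is the group of squares, $\F_p^\times$ is the disjoint union of $K$ and $-K$, and $q\equiv2\pmod3$. There are now too few terms to reserve $q$ blocks of length three. Instead we show that the characters of the reserved blocks cannot be as uniform as (F5) requires. A \emph{triple} is a block of length three with terms in $K$.

\begin{lemma}\label{lem:cycle}
There are a block $P$ of length five with terms in $K$, triples $U_1,\dots,U_t$ with $t=O(1)$, and elements $g,g_1,\dots,g_t\in K$ with $g\ne1$, such that
\[P+\sum_iU_i^{g_i}=P^g+\sum_iU_i.\]
\end{lemma}

\begin{proof}
By Weil's bound for character sums, for any two disjoint sets $E,E'\subseteq\F_p$ of size at most two there is an $x$ with $x+E\subseteq K$ and $x+E'\subseteq-K$. In particular every non-zero element is a sum of two elements of $K$. So a triple $U$ exists, and splitting a term twice gives a block $P$ of length five.

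Write $X\approx Y$ if $X-Y$ is a signed sum of $O(1)$ triples. We first show that $(a,b)\approx(a',b')$ whenever $a,b,a',b'\in K$ and $a+b=a'+b'$. If the common sum lies in $-K$, both sides are completed to triples by the same element. In general put $y=a-a'=b'-b$. The sets $\{0,y\}$ and $\{a,b'\}$ are disjoint, so we can choose $x$ with $x,x+y\in K$ and $x+a,x+b'\in-K$. By the case already treated, $(a,x)\approx(a',x+y)$ and $(b',x)\approx(b,x+y)$. Subtracting gives the claim.

Next, two sequences with terms in $K$ having the same bounded length and the same sum are related by $\approx$. This is trivial for length one. Otherwise take terms $a_1,a_2$ of the first and $b_1,b_2$ of the second. The sums $a_1+a_2$ and $b_1+b_2$ are non-zero, so there is an $x\in K$ with $a_1+a_2-x$ and $b_1+b_2-x$ in $K$. Replace these terms by $(x,a_1+a_2-x)$ and $(x,b_1+b_2-x)$, cancel $x$, and use induction.

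Fix $1\ne\gamma\in K$. By the above, $Y=P+P^\gamma+P^{\gamma^2}\approx5U$, so $Y$ is a signed sum of $O(1)$ triples $U'$. Hence $P^{\gamma^3}-P=Y^\gamma-Y$ is a sum of terms $\pm((U')^\gamma-U')$. Each of these has the form $U_i^{g_i}-U_i$ with $g_i=\gamma^{\pm1}$. Take $g=\gamma^3$.
\end{proof}

\begin{proposition}\label{prop:safe}
If $p=2q+1$, no spread sequence of length $d\ge0.98p$ is live for a reserve $z$ with at least $\delta q$ factors.
\end{proposition}

\begin{proof}
Suppose the contrary and put $J=\lceil0.6q\rceil$, so that $d-3J\ge0.07p$. Call $(v_1,\dots,v_J,m)$ \emph{admissible} if the $v_i$ are cubic semi-invariants, $m$ is a monomial of degree $d-3J$ with $\|\Phi(m)\|^2\le\eps_0p^2/2$, and $zv_1\cdots v_Jm\notin R_+L_+$. Admissible tuples exist by Lemma~\ref{lem:cubic}.

By Lemma~\ref{lem:moves}(i) and (F5), the characters of the $v_i$ are $\omega^{e_i}$ with $e_i\ge1$ and $\sum e_i<q$. We call $\omega$ the \emph{base} of this sequence of characters. It occurs more than $2J-q\ge q/5$ times. If another zero-sum free sequence differs from this one in $O(1)$ terms and has base $\omega'$, then each of the two contains more than $q/6$ copies of the base of the other. So $\omega=(\omega')^e$ and $\omega'=\omega^{e'}$ with $1\le e,e'\le5$. As $ee'\equiv1\pmod q$, we get $\omega'=\omega$. Thus the base is unique and is unaffected by such changes.

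Choose an admissible tuple in which the base $\omega$ occurs as few times as possible. Put $N=5+3t$, with $t$ from Lemma~\ref{lem:cycle}. We may assume that $v_1,\dots,v_{2N}$ have character $\omega$. Put $y=zv_{2N+1}\cdots v_Jm$. We claim that
\begin{equation}\label{eq:binomial}
yu^\gamma w\equiv\omega(\gamma)\,yuw\pmod{R_+L_+}
\end{equation}
for every $\gamma\in K$, every $A$-invariant cubic monomial $u$, and every monomial $w$ of degree $6N-3$. Otherwise $yu_\chi w\notin R_+L_+$ for some $\chi\ne\omega$. Then the spread sequence $\Phi(mw)$ is live for $zu_\chi v_{2N+1}\cdots v_J$. Applying Lemma~\ref{lem:cubic} $2N-1$ times gives an admissible tuple with the same base and fewer occurrences of it, a contradiction.

Expanding $v_1,\dots,v_{2N}$, we find $A$-invariant cubic monomials $u_i$ such that $yu_1\cdots u_{2N}\notin R_+L_+$. By \eqref{eq:binomial} this remains true when the $u_i$ are replaced by arbitrary $K$-translates. Pick one variable from each $u_i$. At least $N$ of these have weights in the same coset of $K$. Changing the sign of the identification $\hat A=\F_p$ if necessary, we take this coset to be $K$. By translating the $u_i$ we can prescribe these $N$ weights freely in $K$. We thus obtain
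\[y'x_1\cdots x_N\notin R_+L_+,\]
where $y'$ is $y$ times a monomial of degree $5N$, and the weights of the variables $x_1,\dots,x_N$ form the vector $\mathbf a=(P,U_1,\dots,U_t)\in K^N$.

For $\mathbf b\in K^N$ let $F(\mathbf b)$ be the class of $y'\prod_ix_i^{b_i/a_i}$ modulo $R_+L_+$, where the exponents denote the action of $K$. Let $\sim$ be the equivalence relation on $K^N$ generated by multiplying three coordinates with sum zero by a common element of $K$. Let $\psi\in\hat K$ satisfy $\psi^3=\omega$. By \eqref{eq:binomial}, the function $F(\mathbf b)/\psi(b_1\cdots b_N)$ is constant on equivalence classes.

By Lemma~\ref{lem:cycle}, $\mathbf a$ is equivalent to a rearrangement of $(P^g,U_1,\dots,U_t)$, and the latter vector is equivalent to $g\mathbf a$. So $\mathbf a\sim\pi(g\mathbf a)$ for a permutation $\pi$ of the coordinates. Permutations and multiplication by $g$ commute and preserve $\sim$. Iterating, we get $\mathbf a\sim g^{iN!}\mathbf a$ for all $i\ge1$. Since $q>N$, it follows that
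\[\mathbf a\sim\gamma\mathbf a\sim(P^\gamma,U_1,\dots,U_t)\qquad\text{for all }\gamma\in K.\]
Therefore $y'(x_1\cdots x_5)^\gamma x_6\cdots x_N\equiv\psi(\gamma)^5y'x_1\cdots x_N$. So the component $v$ of $x_1\cdots x_5$ with character $\psi^5=\omega^{(2q+5)/3}$ satisfies $y'vx_6\cdots x_N\notin R_+L_+$. The characters of $v_{2N+1},\dots,v_J,v$ therefore form a zero-sum free sequence, whose base is again $\omega$. But the sum of their exponents is at least $J-2N+(2q+5)/3>q$, a contradiction.
\end{proof}

\section{The groups $Z_p\rtimes Z_q$}\label{sec:pq}

\begin{proposition}\label{prop:spread}
No sequence $S$ with $0.99p\le|S|\le p+1$ and $\|S\|^2\le\eps p^2$ is live for any reserve.
\end{proposition}

\begin{proof}
Otherwise, by Lemma~\ref{lem:reserve}, a spread sequence of length at least $0.98p$ is live for a reserve with at least $\delta q$ factors. For $\nu=2$ this contradicts Proposition~\ref{prop:safe}. For $4\le\nu\le M$ apply Lemma~\ref{lem:cubic} $q$ times, which removes $3q<3p/4$ terms. For $\nu>M$ pass to a minimal sequence, reserve a block given by Lemma~\ref{lem:sparse}, and do this $q$ times, which removes at most $p/3$ terms. In both cases the sequence remains spread throughout, and the final reserve contradicts Lemma~\ref{lem:moves}(i).
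\end{proof}

\begin{theorem}\label{thm:pq}
If $q$ is sufficiently large, then $Z_p\rtimes Z_q$ is good for every prime $p\equiv1\pmod q$.
\end{theorem}

\begin{proof}
Fix a small $\eta>0$ with $160\sqrt\eta\le\eps^2/100$, and take $\Lambda$ from Lemma~\ref{lem:prop}. Let $S$ be minimal for a reserve with $j$ factors, with $p-O(1)\le|S|\le p+1$ and $\|S\|\le0.9p$. Let $T$ consist of its terms of multiplicity at least $\eta p$. We claim that $T$ contains a block of length at most $\Lambda$.

By Proposition~\ref{prop:spread} we have $\|S\|^2>\eps p^2$, so $S(a)\ge\eps p/2$ for some $a$. If some $g\ne1$ satisfied $\|S^g-S\|\le\eps^2p/100$, the distinct elements $g^ia$ with $0\le i\le25/\eps$ would all have multiplicity at least $\eps p/4$. This is impossible since $|S|\le p+1$. By Lemma~\ref{lem:minimal}(ii), there is therefore no block $U$ properly contained in $S$ with
\begin{equation}\label{eq:noblock}
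\|U-\vartheta S\|\le2\sqrt\eta\,p\quad\text{and}\quad0.4\le\vartheta\le0.96.
\end{equation}
Suppose that $|S-T|\ge p/100$. Then $S-T$ has width at least $1/(100\eta)$, so Lemma~\ref{lem:sum} completes $\lfloor T/2\rfloor$ to a block $U$ by a proper subsequence of $S-T$. This block satisfies $\|U-S/2\|\le\|S-T\|+O(1)$, and hence \eqref{eq:noblock}. So $|T|\ge0.98p$ and Lemma~\ref{lem:prop} applies. Its case (b) would again give \eqref{eq:noblock}. This proves the claim.

If $U$ is the block just found and $W=S-U$, then Lemma~\ref{lem:minimal}(i) gives
\[|U|(\eta p-\Lambda)\le\langle U,W\rangle\le|U|(p+1)/(j+2),\]
so $j<2/\eta$.

Now suppose that $G$ is not good, and start from the sequence of Lemma~\ref{lem:start}. Reserve a block of length at most $\Lambda$, pass to a minimal sequence, and do this $\lceil2/\eta\rceil$ times. Only $O(1)$ terms are removed and the norm does not increase, so the argument above applies at every stage. At the last stage it contradicts $j\ge2/\eta$.
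\end{proof}

\section{The contraction method: the groups $Z_p\rtimes Z_{q^e}$}\label{sec:contraction}

Let $G=Z_p\rtimes Z_{q^e}$, where $e\ge2$ and the action has order $q$. Then $r=p$ and $c=q^{e-1}\ge q$. The subgroup $C\le A$ of order $c$ is central, $G/C\cong Z_p\rtimes Z_q$, and the characters of $A/C$ form the summand $Z_p$ of $\hat A$. A \emph{class} is a coset of this summand. A \emph{$C$-block} is a non-empty sequence with sum in $Z_p$. All estimates in this section are for $q\to\infty$, uniformly in $p$ and $e$.

The following is the contraction principle of \cite{CzD2}.

\begin{lemma}\label{lem:contract}
If a live sequence contains disjoint $C$-blocks with non-zero sums $b_1,\dots,b_l$, then $(b_1,\dots,b_l)$ is live for some $G/C$-module. For large $q$, a live sequence contains fewer than $2p$ disjoint $C$-blocks.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_l$ be the corresponding $C$-invariant factors of a monomial $m\notin R_+L_+$. The translates of each $u_i$ span a $G/C$-module. Let $L'$ be the symmetric algebra of the direct sum of these modules, with invariant ring $R'$. The natural equivariant homomorphism $L'\to L$ maps $R'_+L'_+$ into $R_+L_+$. So the product of the variables of $L'$ corresponding to the $u_i$ is not in $R'_+L'_+$.

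Among $2p$ disjoint $C$-blocks, either $q+1$ have sum zero or $p+1$ have non-zero sums. These cases are excluded by Lemma~\ref{lem:moves} and Theorem~\ref{thm:pq}, respectively.
\end{proof}

\begin{lemma}\label{lem:class}
Fix $\eta>0$. For large $q$, no live sequence of length $n+1$ contains $\eta n$ disjoint pairs lying in one class.
\end{lemma}

\begin{proof}
Suppose the contrary. Put $t=\lceil2/\eps\rceil$ and $l=\lceil2t/\eta\rceil$. Set aside $tp$ of the pairs. From the rest remove disjoint $C$-blocks of length less than $l$ for as long as possible. By Lemma~\ref{lem:contract} we have removed $O(p)=o(n)$ terms in all, so at least $\eta n$ of the remaining terms lie in the given class. List the remaining terms with these evenly spaced, so that any $l$ consecutive terms include $t$ from the class.

Some class contains at least $(1-o(1))p$ partial sums of this list. Cutting at these places gives $\lceil0.99p\rceil$ disjoint $C$-blocks, each of length at least $l$. Treat them in turn. In each, replace $t$ terms of the given class by one term from each of $t$ unused pairs set aside. The result is a $C$-block, and by Cauchy--Davenport its sum can be given at least $t+1$ values. Choose among these a non-zero value that has been used least often so far.

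The resulting sequence of sums has multiplicities at most $p/t+1$, so its squared norm is at most $\eps p^2$. By Lemma~\ref{lem:contract} it is live for a $G/C$-module, contrary to Proposition~\ref{prop:spread}.
\end{proof}

\begin{theorem}\label{thm:nonsplit}
If $q$ is sufficiently large, then $Z_p\rtimes Z_{q^e}$ is good for all $p$ and $e$ as above.
\end{theorem}

\begin{proof}
Otherwise take $S$ from Lemma~\ref{lem:start}. Fix $\eta\le0.01$ such that Lemma~\ref{lem:many} holds for $t=200$ with $300\eta$ in place of $\eta$. Let $T$ consist of the terms of multiplicity at least $\eta n$. By Lemma~\ref{lem:class}, each class contains fewer than $3\eta n$ terms of $S-T$. If $|S-T|\ge n/100$, then Lemma~\ref{lem:many}, applied to the image of $S-T$ in $Z_c$, gives $2p$ disjoint $C$-blocks. Hence $|T|\ge0.99n\ge(q+1)c$. As $T$ does not contain $q+1$ disjoint blocks, it has a term $a\notin Z_c$.

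Take $U$ from Lemma~\ref{lem:prop}. In case (a) we have $(q+1)U\le S$, since $n\ge pq$, and this is impossible. In case (b) both $U$ and $W=S-U$ contain at least $0.03\eta n$ copies of $a$. For some $g\ne1$ the sequence $U^g+W$ is live. It contains at least $0.03\eta n$ pairs $(a,ga)$, and these lie in one class. This contradicts Lemma~\ref{lem:class}.
\end{proof}

\section{Groups of fixed index}\label{sec:fixed}

We return to an arbitrary group as in Section~\ref{sec:prel}. Constants may now depend on $q$.

\begin{theorem}\label{thm:fixed}
For each odd prime $q$, the group $G$ is good if $n$ is sufficiently large.
\end{theorem}

\begin{proof}
Otherwise take $S$ from Lemma~\ref{lem:start}. It suffices to find a block $Y$ with $(q+1)Y\le S$.

Since $S$ does not contain $q+1$ disjoint blocks, Lemma~\ref{lem:many} gives an $\eta_1>0$ such that the terms of multiplicity at least $\eta_1n$ form a subsequence $T_1$ of length at least $0.99n$. Apply Lemma~\ref{lem:prop} with an $\eta\le\min\{\eta_1,0.01\}$ for which $160\sqrt\eta\le\eta_1/(2q)$. In case (a) we are done. In case (b), Lemma~\ref{lem:minimal}(ii) gives $g\ne1$ with $\|S^g-S\|\le\eta_1n/(2q)$. Let $E$ be the union of the $K$-orbits of the terms of $T_1$. As $g$ generates $K$, we obtain
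\begin{equation}\label{eq:tall}
S(a)\ge\eta_1n/2\qquad\text{for all }a\in E.
\end{equation}

Suppose that $r\ge2q(q+1)/\eta_1$. Pick $a\in E$ and let $Y$ consist of $c$ copies of $(\gamma a)_{\gamma\in K}$. This is a block, because $\sum_{\gamma\in K}\gamma$ annihilates $Z_r$. Its multiplicities are at most $qc=qn/r$, so $(q+1)Y\le S$ by \eqref{eq:tall}.

It remains that $r=O(1)$. The sequence $T_2=\lfloor T_1/(q+2)\rfloor$ has length at least $c$, since $r\ge2q+1$. So a balanced list of its terms has a non-empty segment $U$ with sum in $Z_r$. Since $U=\vartheta T_2+O(1)$ for some $\vartheta$, either $|U|=O(1)$, or $U(a)\ge r$ for every term $a$ of $T_1$. In the first case take $Y=rU$.

In the second case let $a'$ denote the $Z_r$-component of $a$, so that the sum of $U$ is $\sum_aU(a)a'$. The element $(g-1)a=(g-1)a'$ generates the same subgroup as $a'$. Hence for each term $a$ of $T_1$ there is an integer $0\le t_a<r$ with $t_a(g-1)a=-U(a)a'$. Replace $t_a$ copies of $a$ in $U$ by $ga$, for all $a$ simultaneously. We get a block $Y$ supported on $E$ with $Y(a)\le S(a)/(q+2)+O(1)$. By \eqref{eq:tall}, $(q+1)Y\le S$.
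\end{proof}

\section{Proof of the main result}\label{sec:main}

\begin{theorem}\label{thm:main}
There is an absolute constant $N_0$ with the following property. Let $G$ be a non-cyclic group of order at least $N_0$ with a cyclic normal subgroup of odd prime index $q$, and let $\F$ be a field whose characteristic does not divide $|G|$. Then
\[\beta_k(G)=\frac1q|G|k+q-1\qquad\text{for all }k\ge1.\]
\end{theorem}

\begin{proof}
The lower bound is Lemma~\ref{lem:known}(ii). By Lemma~\ref{lem:known}(i) it suffices to find a subgroup $H$ with $\beta_k(H)=\frac1q|H|k+q-1$ for all $k$.

If a Sylow $q$-subgroup of $G$ is not cyclic, then it contains $H=Z_q\times Z_q$, because $q$ is odd, and Lemma~\ref{lem:known}(iii) applies. Otherwise we are in the setting of Section~\ref{sec:prel}. Let $q_0$ be a constant such that Theorems~\ref{thm:pq} and \ref{thm:nonsplit} hold for $q\ge q_0$.

If $q\ge q_0$, choose a prime $p\mid r$. The subgroup of order $p$ in $A$ and a Sylow $q$-subgroup generate a group $H=Z_p\rtimes Z_{q^e}$, where $e\ge1$ and the action has order $q$. This group is good by one of the two theorems. For the finitely many $q<q_0$, the group $H=G$ is good by Theorem~\ref{thm:fixed} once $|G|$ is large. In both cases Proposition~\ref{prop:good} completes the proof.
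\end{proof}

\begin{corollary}
For all but finitely many pairs of odd primes $p,q$ with $q\mid p-1$, the non-abelian group of order $pq$ satisfies $\beta_k(Z_p\rtimes Z_q)=kp+q-1$ for all $k\ge1$, in every non-modular characteristic.
\end{corollary}

We have not computed $N_0$, and we know of no group for which the formula fails.

\end{document}
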